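\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Simultaneously periodic points of H\'enon maps]{Simultaneously periodic points for families of H\'enon maps in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_\lambda$ and $g_\lambda$ be polynomial families of H\'enon maps of the same degree $d$ over a field of characteristic $p$, with non-periodic marked points $P(\lambda)$ and $Q(\lambda)$. Assume that $d$ is not a power of $p$ and that each map has at most one factor whose degree is a power of $p$. We prove that if both points are periodic for infinitely many $\lambda$, then either all the data descend to $\overline{\mathbb{F}}_p$, or $(P,Q)$ lies on a finite correspondence that is periodic under $f\times g$. For the family $(y,y^d+\lambda-ax)$ and distinct constant points, there are infinitely many such parameters exactly when $a$ and both points are defined over $\overline{\mathbb{F}}_p$. Under the same hypothesis, which allows $p\mid d$, we also classify the curves containing infinitely many periodic points of a single H\'enon map. The criterion conjectured by Dujardin and Favre over $\mathbb{C}$ can fail when $p\mid d$, even for non-isotrivial maps, and has to be replaced by reversibility on a finite cover.
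\end{abstract}
\maketitle

\section{Introduction}\label{Sec1}

\subsection{Unlikely intersections for H\'enon maps}

Two marked points in a one-parameter family of dynamical systems are expected to have finite orbits simultaneously at only finitely many parameters, unless they are dynamically related. Baker and DeMarco \cite{BD11} confirmed this for the complex family $z^d+\lambda$. The periodic parameters of a marked point in a family of H\'enon maps were studied by Ingram \cite{Ing14}, Hsia--Kawaguchi \cite{HK18} and Zhang \cite{Zha24}. The problem for two marked points was taken up in \cite{HK18}, over number fields.

A closely related problem, raised by Dujardin and Favre \cite{DF17}, is to describe the curves that contain infinitely many periodic points of one H\'enon map. In this paper we treat both problems in positive characteristic.

\subsection{Previous results}

Throughout, $L$ is an algebraically closed field of characteristic $p>0$. In one variable, the first result over such a field is due to Ghioca.

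\begin{thm}\label{thm:Ghioca}
(\cite[Theorem 1.1]{Ghi}) Suppose that $d\ge2$ is not a power of $p$, and let $\alpha,\beta\in L$. The points $\alpha$ and $\beta$ are both preperiodic under $z^d+\lambda$ for infinitely many $\lambda\in L$ exactly when $\alpha^d=\beta^d$ or $\alpha,\beta\in\Fb$.
\end{thm}

After further cases were obtained by Ghioca--Hsia and by Lee--Nam \cite{LN25}, the problem was solved in \cite{LN26} for the families $F(z)+\lambda$ with $F\in\Fb[z]$. For H\'enon maps, Gauthier and Zhang recently proved the conjecture of Dujardin and Favre.

\begin{thm}\label{thm:GZ}
(\cite{GZ26}) Let $f$ be a polynomial automorphism of $\bC^2$ of dynamical degree greater than $1$. An irreducible curve contains infinitely many periodic points of $f$ if and only if it is the fixed locus of a polynomial involution that conjugates an iterate of $f$ to its inverse.
\end{thm}

The proof of Theorem \ref{thm:GZ} relies on an archimedean place and on the simple connectedness of the affine plane. Neither is available over $L$.

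\subsection{Main results}

We consider the following maps.

\begin{setup}\label{setup}
Let $\mathcal O$ be an $L$-algebra. A \emph{H\'enon map} over $\mathcal O$ is a composition
$$
f=h_{m-1}\circ\cdots\circ h_0,\qquad h_i(x,y)=(y,\,F_i(y)-a_ix),
$$
where $a_i\in L^*$ and $F_i\in\mathcal O[y]$ is monic of degree $d_i\ge2$. Its degree is $d=d_0\cdots d_{m-1}$ and its Jacobian is $J=a_0\cdots a_{m-1}$. By the \emph{coefficients} of $f$ we mean the $a_i$ together with the coefficients of the $F_i$. We call $f$ \emph{admissible} if $d$ is not a power of $p$ and at most one of $d_0,\ldots,d_{m-1}$ is a power of $p$.
\end{setup}

Every polynomial automorphism of $\bA^2_L$ of dynamical degree greater than $1$ is conjugate to a H\'enon map; the argument of \cite{FM89} applies in any characteristic. For a H\'enon map $f$ over $L[\lambda]$ and $P\in L[\lambda]^2$, put
$$
\Per(f,P):=\{\lambda\in L: P(\lambda)\text{ is periodic under }f_\lambda\}.
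$$
We say that $(f,P)$ and $(g,Q)$ \emph{descend to $\Fb$} if there is $t\in\overline{L(\lambda)}\setminus L$ such that both pairs are defined over $\overline{\mathbb F_p(t)}$ after each is conjugated by a translation defined over $\overline{L(\lambda)}$. A \emph{correspondence} is an irreducible closed surface in $\bA^2\times\bA^2$ that is finite over both factors.

\begin{thm}\label{thm:A}
Let $f$ and $g$ be admissible H\'enon maps of the same degree over $L[\lambda]$. Let $P,Q\in L[\lambda]^2$ be non-periodic under $f$ and $g$, respectively. Then $\Per(f,P)\cap\Per(g,Q)$ is infinite if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $(f,P)$ and $(g,Q)$ descend to $\Fb$;
\item[(b)] $\Per(f,P)$ is infinite, and $(P,Q)$ lies on a correspondence over $\overline{L(\lambda)}$ that is periodic under $f\times g$.
\end{enumerate}
\end{thm}

For the basic family we obtain an explicit counterpart of Theorem \ref{thm:Ghioca}.

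\begin{thm}\label{thm:B}
Let $f_\lambda(x,y)=(y,\,y^d+\lambda-ax)$, where $a\in L^*$ and $d\ge2$ is not a power of $p$. For distinct $P,Q\in L^2$, the set $\Per(f,P)\cap\Per(f,Q)$ is infinite if and only if $a\in\Fb$ and $P,Q\in\Fb^2$.
\end{thm}

\begin{rmk}
The inverse of $f$ is linearly conjugate to a H\'enon map, so Theorem \ref{thm:A} also gives information about a single non-periodic point. If $f$ is admissible and $\Per(f,P)$ is infinite, then $(f,P)$ descends to $\Fb$ or $(P,P)$ lies on a correspondence that is periodic under $f\times f^{-1}$.
\end{rmk}

The outline of the proof is that of \cite{GZ26}: equidistribution compares two Green functions, this gives a relation at infinity, and the relation is made algebraic. The main difficulty is the second step. Over $\bC$, an analytic function of constant modulus is constant. This is false at a non-archimedean place, and case (a) shows that the relation at infinity cannot be expected in general.

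We prove that if the relation fails, then the maximum principle and the product formula force the slopes of the Green function to lie in $M^{-1}\bZ[1/p]$ for some integer $M$. We then show that this is incompatible with bad reduction. Bad reduction would produce maps from curves of bounded genus to $\mathbb P^1$ that are too highly ramified over three points. The third point is supplied by Lemma \ref{lem:block}, which takes a difference quotient between two points of one fibre of a polynomial. Such quotients were used for binomial families in \cite{LN25}.

For the last step we construct an auxiliary polynomial. This replaces Xie's algebraicity criterion \cite{Xie24}, which is the tool used in \cite{GZ26}. When $p\mid d$, B\"ottcher coordinates need not exist as power series, so we work with a sequence of approximate hypersurfaces instead of one analytic hypersurface.

\subsection{The dynamical Manin--Mumford problem}

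Our arguments also apply to a constant family over an arbitrary curve.

\begin{thm}\label{thm:C}
Let $f$ be an admissible H\'enon map over $L$, and let $C\subset\bA^2$ be an irreducible curve. Then $C$ contains infinitely many periodic points of $f$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] after a polynomial change of coordinates, $f$ and $C$ are defined over $\Fb$;
\item[(b)] there are an irreducible surface $Z$, a finite morphism $\pi:Z\to\bA^2$, an automorphism $\Phi$ of $Z$, an involution $\sigma$ of $Z$ and an integer $N\ge1$ such that
$$
\pi\Phi=f^N\pi,\qquad \sigma\Phi\sigma=\Phi^{-1},
$$
and $C$ is the image under $\pi$ of a curve of fixed points of $\sigma$.
\end{enumerate}
\end{thm}

Two new phenomena occur when $p\mid d$. The cover in (b) cannot always be taken to be trivial (Example \ref{ex:cover}). Moreover, the theorem becomes false if two of the $d_i$ are allowed to be powers of $p$ (Example \ref{ex:MB}).

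\subsection{Outline of the paper}

Section \ref{Sec2} contains preliminaries on orbits, correspondences and Green functions. Section \ref{Sec3} relates the slopes of the Green function to the reduction of the map. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{Sec4}. Section \ref{Sec5} gives the two directions of Theorem \ref{thm:C}, followed by the examples.

\section{Dynamics and Green functions}\label{Sec2}

Extend $F_i$, $a_i$ and $d_i$ to all $i\in\bZ$ with period $m$, and define $D_0=1$ and $D_{i+1}=d_iD_i$. A point $P=(x_{-1},x_0)$ determines a sequence $(x_i)_{i\in\bZ}$ by
\begin{equation}\label{eq:rec}
x_{i+1}+a_ix_{i-1}=F_i(x_i),
\end{equation}
and $f^n(P)=(x_{nm-1},x_{nm})$. Reading \eqref{eq:rec} backwards and rescaling the $x_i$ by constants, we see that $f^{-1}$ is linearly conjugate over $L$ to a H\'enon map with the degrees $d_i$ in reverse order.

The fixed points of $f^n$ are the solutions of \eqref{eq:rec} with indices taken modulo $nm$. The leading forms of these equations are the $x_i^{d_i}$, so they define a finite flat scheme of degree $d^n$ over the base. In particular, the set of periodic points of a H\'enon map defined over $\Fb$ is $\Fb^2$. After a finite base change, we may also subtract from $(x_i)$ the sequence of a fixed point. This conjugates $f$ by a translation and gives $F_i(0)=0$ for all $i$. We then say that $f$ is \emph{normalized}.

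\subsection{Escaping orbits}

Suppose that \eqref{eq:rec} holds in a field with a non-archimedean absolute value, and let $R\ge1$ bound the coefficients of $f$. The ultrametric inequality gives
\begin{equation}\label{eq:escape}
|x_i|>R\ \text{ and }\ |x_i|\ge|x_{i-1}|\quad\Longrightarrow\quad |x_{i+1}/x_i^{d_i}-1|\le R/|x_i|<1.
\end{equation}
In this case $|x_{i+1}|=|x_i|^{d_i}$, and the hypothesis holds at every later index. We then say that the sequence \emph{escapes}. It escapes if and only if $(x_i)_{i\ge0}$ is unbounded.

Let $\Lambda$ be a smooth irreducible affine curve over $L$. Let $\overline\Lambda$ be its smooth completion and $S=\overline\Lambda\setminus\Lambda$. A pair $(f,P)$ over $\mathcal O(\Lambda)$ is \emph{active} if its sequence escapes for the absolute value $\exp(-\ord_o)$ at every $o\in S$. We define $\Per(f,P)\subset\Lambda(L)$ as before.

\begin{lem}\label{lem:active}
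Let $\Lambda=\bA^1$. If $P$ is not periodic and $\Per(f,P)$ is infinite, then $(f,P)$ is active.
\end{lem}

\begin{proof}
Otherwise the forward orbit of $P$ lies in a finite-dimensional subspace of $L[\lambda]^2$. Since the orbit is infinite, its Zariski closure $V$ in this subspace has an irreducible component containing two distinct elements $P'$ and $P''$. For $\lambda\in\Per(f,P)$, evaluation at $\lambda$ takes finitely many values on the orbit, hence on $V$. Thus $P'(\lambda)=P''(\lambda)$, which can hold for only finitely many $\lambda$.
\end{proof}

\begin{lem}\label{lem:curve}
Let $f$ be a H\'enon map over an algebraically closed field $E$. Let $C\subset\bA^2_E$ be an irreducible curve and $o$ a point at infinity of its normalization. Then the sequence of functions $x_i$ on $C$ escapes at $o$. For every nonzero $H\in E[x,y]$ there is $\nu\ge0$ such that
$$
-\ord_o(H\circ f^n)=\nu d^n\qquad\text{for all large }n,
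$$
and $\nu>0$ if $H$ is nonconstant. In particular, $f$ has no periodic curve.
\end{lem}

\begin{proof}
Put $\delta_i=-\ord_ox_i$. Since $x_{i-1}$ and $x_i$ generate $E[C]$, we have $\max(\delta_{i-1},\delta_i)>0$. If the hypothesis of \eqref{eq:escape} never held with $R=1$, then $(\delta_i)$ would be a strictly decreasing sequence of positive integers. So the sequence escapes, and $\delta_i=\gamma D_i$ for large $i$, with $\gamma>0$.

Replacing $x_i^{d_i}$ by means of \eqref{eq:rec} lowers the total degree of a monomial in the $x_i$. Hence $H$ is a linear combination of finite products $\prod x_i^{e_i}$ with $0\le e_i<d_i$. For large $n$, the composition of such a product with $f^n$ has a pole of order $\gamma d^n\sum e_iD_i$. These orders are pairwise distinct, which proves the formula. The last assertion follows by taking $H$ to be an equation of $C$.
\end{proof}

\subsection{Periodic correspondences}

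The next lemma adapts \cite[Section 2]{GZ26} to arbitrary characteristic.

\begin{lem}\label{lem:corr}
Let $f$ and $g$ be H\'enon maps over an algebraically closed field $E$, and put $\Phi=f\times g$. Let $\Gamma\subset\bA^2\times\bA^2$ be an irreducible subvariety, neither of whose projections is a periodic point. If a nonzero polynomial vanishes on $\Phi^n(\Gamma)$ for all large $n$, then $\Gamma$ lies on a unique $\Phi$-periodic correspondence.
\end{lem}

\begin{proof}
Let $Z_n$ be the closure of $\bigcup_{k\ge n}\Phi^k(\Gamma)$. The decreasing sequence $Z_n=\Phi^n(Z_0)$ stabilizes, so $\Phi(Z_0)=Z_0\ne\bA^4$. Let $Z$ be a component of $Z_0$ containing $\Gamma$, and choose $N\ge1$ with $\Phi^N(Z)=Z$. By Lemma \ref{lem:curve}, any periodic irreducible subvariety containing $\Gamma$ dominates both factors. Thus $\dim Z\ge2$. The same observation gives uniqueness, since two distinct irreducible surfaces meet in dimension at most one.

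Suppose that $\dim Z=3$, and write its equation as $\sum_k A_k\otimes B_k$ with as few terms as possible. The span of the $A_k$ is invariant under $f^N$, so the $A_k$ are constant by Lemma \ref{lem:curve}. The same holds for the $B_k$, which is absurd. Hence $Z$ is a surface.

The largest open subset of the first factor over which $Z$ is finite is nonempty and $f^N$-invariant. Its complement contains no curve, so it is finite. The minimal polynomial over $E(x,y)$ of a regular function on $Z$ therefore has coefficients that are regular outside a finite set, hence everywhere. Thus $Z$ is finite over the first factor, and likewise over the second.
\end{proof}

\subsection{Green functions}\label{ss:green}

Let $(f,P)$ be an active pair over $\Lambda$. Choose a field $K\subset L$, finitely generated over $\Fb$, over which $\overline\Lambda$, the points of $S$ and all pairs under consideration are defined. Every point of $\Per(f,P)$ is algebraic over $K$.

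Assume that $K\ne\Fb$. The prime divisors on a normal projective model of $K$ give a set of places $v$ with a product formula, and an element of $K$ that is integral at every $v$ lies in $\Fb$. Let $\bC_v$ be the completed algebraic closure of $K_v$, and let $\Lambda_v^{\an}$ be the Berkovich curve over $\bC_v$. We use the potential theory of \cite{Thu05}. Recall that a type II point has a residue curve, of genus at most that of $\overline\Lambda$, whose closed points $w$ correspond to the tangent directions. If $|h|=1$ at such a point, then the slope of $\log|h|$ in the direction $w$ is $-\ord_w\widetilde h$.

\begin{lem}\label{lem:green}
There are $i_0\ge 0$, $\delta>0$ and constants $R_v\ge1$, almost all equal to $1$, such that for $i\ge i_0$ the following hold on $\Lambda_v^{\an}$:
$$
|x_i|\le R_v\ \Longrightarrow\ |x_{i+1}|\le R_v^{d_i},\qquad
|x_i|>R_v\ \Longrightarrow\ |x_{i+1}/x_i^{d_i}-1|\le(R_v/|x_i|)^{\delta}.
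$$
\end{lem}

\begin{proof}
Choose $i_0$ so that, at every point of $S$, the function $x_{i_0}$ has a pole of larger order than $x_{i_0-1}$ and than every coefficient $c$ of $f$. For a small $\delta\in(0,\frac12)$, each of the latter functions satisfies a monic equation over $K[x_{i_0}]$ whose $k$-th coefficient has degree at most $(1-2\delta)k$. Hence, for suitable $R_v\ge\max_i|a_i|_v$,
$$
\max(|c|,|x_{i-1}|)\le\max(R_v,|x_i|^{1-\delta})
$$
holds for $i=i_0$. By \eqref{eq:rec}, this inequality implies both assertions for the index $i$, and these imply the inequality for $i+1$.
\end{proof}

It follows that $G_v:=\lim_iD_i^{-1}\log^+|x_i|$ exists, and for $i\ge i_0$ we have
\begin{equation}\label{eq:green}
D_iG_v=\log|x_i|\ \text{ if }|x_i|>R_v,\qquad D_iG_v\le\log R_v\ \text{ otherwise}.
\end{equation}
So the convergence is uniform, and the sequence is stationary for almost all $v$. The function $G_v$ is continuous and subharmonic. It is harmonic with rational slopes where it is positive, and it vanishes at periodic parameters. Put
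$$
\Omega_v:=\{G_v>0\}\cup S.
$$
By the maximum principle, every connected component of $\Omega_v$ meets $S$.

The functions $G_v$ define a semipositive admissible metric, in the sense of \cite{Gub08}, on the $\mathbb Q$-divisor $\cD=D_i^{-1}(x_i)_\infty$, which is independent of $i\ge i_0$. Its curvature measure is the Laplacian $\Delta G_v$ on $\Lambda_v^{\an}$. The metric is a uniform limit of roots of pull-backs of the standard metric on projective space, so $\overline\Lambda$ has nonnegative height. We use Gubler's equidistribution theorem, combined with his fundamental inequality, in the following form.

\begin{thm}\label{thm:equi}
(\cite[Theorem 1.1 and Section 5]{Gub08}) Consider an ample line bundle on $\overline\Lambda$ with a semipositive admissible metric for which $\overline\Lambda$ has nonnegative height. At each place, the Galois orbits of any infinite sequence of distinct points of height zero equidistribute to the normalized curvature measure.
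\end{thm}

\section{Slopes of the Green function}\label{Sec3}

We say that $G_v$ has \emph{restricted slopes} on an open set if, for some integer $M\ge1$, all its slopes there belong to $M^{-1}\bZ[1/p]$. This section shows that restricted slopes force good reduction.

\subsection{A lemma on the reduced recurrence}

Let $j<i$, and consider over an algebraically closed field of characteristic $p$ the system
\begin{equation}\label{eq:block}
\beta_kz_{k+1}+\alpha_kz_{k-1}=\phi_k(z_k)\qquad(j\le k\le i).
\end{equation}
Here $\alpha_j=\beta_i=0$, the other $\alpha_k$ and $\beta_k$ are nonzero, and $\phi_k$ has degree $d_k\ge2$ with $\phi_k(0)=0$. Setting $z_j=T$, the equations with $k<i$ give polynomials $z_k(T)$ with $\deg z_{k+1}=d_k\deg z_k$. The solutions $(z_j,\ldots,z_i)$ correspond to the roots of
\begin{equation}\label{eq:Pi}
\Pi(T):=\phi_i(z_i(T))-\alpha_iz_{i-1}(T),
\end{equation}
and $\Pi(0)=0$.

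\begin{lem}\label{lem:block}
If $d_i$ or $d_j$ is not a power of $p$, then $\Pi$ has a nonzero root.
\end{lem}

\begin{proof}
The claim is that \eqref{eq:block} has a nonzero solution. Reversing the indices if necessary, we may assume that $d_i$ is not a power of $p$. Put $D=\deg z_i$, and suppose that $\Pi=cT^{d_iD}$. Choose $\zeta$ with $\zeta^{d_iD}=1$ and $\zeta^D\ne1$. Since $\Pi(\zeta T)=\Pi(T)$,
$$
\frac{\phi_i(z_i(\zeta T))-\phi_i(z_i(T))}{z_i(\zeta T)-z_i(T)}
=\alpha_i\,\frac{z_{i-1}(\zeta T)-z_{i-1}(T)}{z_i(\zeta T)-z_i(T)}.
$$
The left side is a polynomial. On the right, the denominator has degree $D$, while the numerator is nonzero of degree $D/d_{i-1}$, because $\zeta^{D/d_{i-1}}\ne1$. This is a contradiction.
\end{proof}

\subsection{Restricted slopes and good reduction}

\begin{prop}\label{prop:local}
Let $(f,P)$ be an active pair over $\Lambda$, with $f$ admissible and normalized and with $\Per(f,P)$ infinite. Suppose that $G_v$ has restricted slopes on a connected component $U$ of $\Omega_v$. Then $|J|_v\ge1$. If $|J|_v=1$, then every coefficient of $f$ has absolute value at most $1$ on $\partial U$.
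\end{prop}

\begin{proof}
We omit $v$ from the notation. The boundary $\partial U$ is nonempty, since $G$ vanishes somewhere.

\emph{Step 1: rescaling.} At a point of $\Lambda^{\an}$, let $\sigma_i$ be the largest absolute value of a root of $F_i$. There is a unique $m$-periodic sequence of positive numbers $\rho_i$ with
$$
\rho_i^{d_i}=\max(\rho_{i+1},\ |a_i|\rho_{i-1},\ \sigma_i^{d_i}),
$$
because $(\log\rho_i)$ is the fixed point of a contraction of $\mathbb R^m$. We have $\rho_i\ge1$. The $\log\rho_i$ are continuous piecewise linear functions, with rational coefficients, of the $\log^+\sigma_k$ and $\log|a_k|$. Put
$$
A_i=|a_i|\rho_{i-1}/\rho_i^{d_i},\qquad B_i=\rho_{i+1}/\rho_i^{d_i},\qquad u_i=|x_i|/\rho_i.
$$
Then $A_i,B_i\le1$, and $\prod A_i=|J|\prod B_i$ over one period. If all $B_i=1$, then all $\rho_i=1$. Otherwise all $\rho_i>1$. By \eqref{eq:rec},
\begin{equation}\label{eq:cone}
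u_i^{d_i}>\max(1,A_iu_{i-1})\quad\Longrightarrow\quad |x_{i+1}|=|x_i|^{d_i}\ \text{ and }\ u_{i+1}>u_i.
\end{equation}
The hypothesis of \eqref{eq:cone} passes to $i+1$, so it also implies $D_iG=\log|x_i|$.

At a periodic parameter we have $u_i\le1$ for all $i$, as one sees by applying \eqref{eq:cone} to the largest $u_i$. The function $G$ is not harmonic near any point of $\partial U$, so these points are limits of periodic parameters by Theorem \ref{thm:equi}. Therefore
\begin{equation}\label{eq:bounded}
u_i\le1\ \text{ on }\partial U\qquad\text{for all }i\in\bZ.
\end{equation}

\emph{Step 2: approaching the boundary.} Choose a skeleton $\Sigma\subset\overline\Lambda^{\an}$ containing $S$ and the zeros of the nonzero coefficients of $f$. Its complement is a disjoint union of open discs. Each $\xi\in\partial U$ is an endpoint of an open segment $I=(\xi',\xi)$ with $[\xi',\xi)\subset U$. We consider two positions of $\xi$:
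\begin{enumerate}
\item[(D)] $\overline I$ lies in one of the discs outside $\Sigma$;
\item[(A)] $I$ lies in an edge of $\Sigma$, and the open annulus retracting onto $I$ is contained in $U$.
\end{enumerate}
Points in these positions are dense in $\partial U$. Indeed, suppose that a neighbourhood of $\xi$ does not meet $\partial U\setminus\Sigma$. Then $\xi\in\Sigma$, and an arc in $U$ from $S$ to $\xi$ stays in $\Sigma$. The discs attached to a short final segment of this arc meet $U$ and avoid $\partial U$, so they lie in $U$.

In position (D), each nonzero coefficient of $f$ is a unit on the disc. So the $\rho_i$ are constant there and belong to $|\bC_v^*|$. In position (A), the function $G$ is constant on the discs attached to $I$ and affine on $I$. Its slope $\gamma$ towards $\xi'$ is positive, since $G(\xi)=0$. In both positions we shorten $I$ so that the $\log\rho_i$ are affine on it. Each of $A_i$ and $B_i$ is then either identically $1$ or everywhere less than $1$ on $I$.

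Suppose that $A_k(\xi)<1$ for some $k$, and shorten $I$ so that $A_k<1$ on $\overline I$. We claim that
\begin{equation}\label{eq:exact}
\log^+u_i=\max(0,\ D_iG-\log\rho_i)\quad\text{and}\quad u_{i-1}\le\max(1,u_i)
\qquad\text{on }\overline I
\end{equation}
for all large $i$. Let $c_i\ge1$ be the least constant with $u_{i-1}\le\max(c_i,u_i)$ on $\overline I$. By \eqref{eq:cone},
$$
c_{i+1}^2\le\max\bigl(1,\ c_i\max_{\overline I}A_i\bigr).
$$
Hence $c_i\to1$, and the indices congruent to $k$ modulo $m$ then give $c_i=1$ for all large $i$. For such $i$, if $u_i>1$, then $D_iG=\log|x_i|$. Also
$$
\max(\rho_{i+1},|x_{i+1}|)\le\max(\rho_i,|x_i|)^{d_i}
$$
for all large $i$, so $u_i\le1$ implies $D_iG\le\log\rho_i$. This proves \eqref{eq:exact}.

\emph{Step 3: no point of $\partial U$ has both some $A_j<1$ and some $B_i<1$.} Suppose that $\xi$ is such a point. The condition is open, so we may assume that $\xi$ is in position (D) or (A). Choose $j\le i$ such that $A_j<1$ and $B_i<1$ on $I$, with $i-j$ minimal. Then $i-j<m$. We shift both indices by a large multiple of $m$.

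We have $G(\xi')>0=G(\xi)$ and $\rho_j(\xi)>1$. So there is a first point $\eta\in I$, starting from $\xi'$, at which $D_jG=\log\rho_j$. By \eqref{eq:exact}, we have $u_j>1$ before $\eta$, while $u_j(\eta)=1$ and $u_{j-1}(\eta)\le1$. The point $\eta$ is of type II, since $\log u_j$ vanishes there with a nonzero rational slope.

Divide each $x_k$ by a constant of absolute value $\rho_k(\eta)$, and reduce the equations \eqref{eq:rec} with indices from $j$ to $i$ at $\eta$. If $j<i$, the minimality of $i-j$ shows that we obtain a system \eqref{eq:block}, and we define $\Pi$ by \eqref{eq:Pi}. It has a nonzero root by Lemma \ref{lem:block} and admissibility. If $j=i$, let $\Pi$ be the reduction of the rescaled polynomial $F_i$. It has a nonzero root because $\rho_i=\sigma_i$. In both cases $\Pi(0)=0$ and $\deg\Pi\le d$.

Let $z$ be the reduction of the rescaled function $x_j$. In position (D), the coefficients of $\Pi$ are constants, and $z$ has a pole in the direction of $\xi'$. In position (A), let $\tau$ be the reduction of a suitably scaled coordinate on the annulus. The coefficients of $\Pi$ are then Laurent polynomials in $\tau$ whose exponents are bounded independently of the shift, and $z$ is a Laurent polynomial with a pole of order $D_j\gamma$. Thus $\Pi(z)\ne0$ in both positions. Consequently $u_{i+1}=1/B_i>1\ge u_i$ at $\eta$. By \eqref{eq:cone}, we have $D_{i+1}G=\log|x_{i+1}|$ in a neighbourhood of $\eta$. Hence, for every direction $w$ at $\eta$,
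\begin{equation}\label{eq:slope}
-\ord_w\Pi(z)=D_{i+1}\cdot(\text{slope of }G\text{ in the direction }w).
\end{equation}

In position (A), this shows that $\Pi(z)$ is a monomial in $\tau$. Since $z$ divides $\Pi(z)$, it is also a monomial, with an arbitrarily large exponent. The different terms of $\Pi(z)$ therefore cannot cancel. As $\Pi$ has at least two terms, this is a contradiction.

In position (D), choose a prime $\ell\ne p$ dividing $d$, and fix $n\ge2$. Consider $z$ as a map from the residue curve at $\eta$ to $\mathbb P^1$. By \eqref{eq:slope} and the restriction on the slopes, for a sufficiently large shift all its multiplicities over $\infty$ and over the roots of $\Pi$ are divisible by $\ell^n$. These are at least three points of $\mathbb P^1$. Write $z=z_0^{p^b}$ with $z_0$ separable, of degree $N$. Then $z_0$ has the same divisibility property over three points, and in particular $N\ge\ell^n$. The Riemann--Hurwitz formula gives
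$$
2\operatorname{genus}(\overline\Lambda)-2\ \ge\ -2N+3(N-N\ell^{-n})\ \ge\ \ell^n-3.
$$
This is false for large $n$.

\emph{Step 4: conclusion.} Assume that $|J|\le1$. Since $\prod A_i=|J|\prod B_i$, Step 3 shows that all $B_i=1$ on $\partial U$. So all $\rho_i=1$, and every coefficient of $f$ has absolute value at most $1$ on $\partial U$.

It remains to exclude $|J|<1$. In that case $|a_j|<1$ for some $j$. Take $\xi\in\partial U$ in position (D) or (A). For large $i$ we have $D_iG>\log\rho_i$ on $I$, so $\log|x_i|=D_iG$ on $\overline I$ by \eqref{eq:exact}. Thus $\xi$ is of type II, and the reduction $\widetilde x_i$ at $\xi$ has a pole of order proportional to $D_i$. By \eqref{eq:bounded}, all the $x_i$ can be reduced at $\xi$. Since $\widetilde a_j=0$, there is a polynomial $\Psi$ of degree $d$, over the function field of the residue curve, such that
$$
\widetilde x_{j+(n+1)m}=\Psi(\widetilde x_{j+nm})\qquad\text{for all }n\in\bZ.
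$$
Letting $n\to-\infty$, we obtain rational points whose canonical heights for $\Psi$ are positive and tend to zero. If $\Psi$ is isotrivial, this is impossible, because its canonical height becomes a Weil height after a change of coordinate over a finite extension. If $\Psi$ is not isotrivial, then for some $\epsilon>0$ only finitely many rational points have canonical height at most $\epsilon$, by \cite[Theorem 1.6]{Bak09}. This is again a contradiction.
\end{proof}

\section{Proof of the main theorems}\label{Sec4}

In Sections \ref{ss:41} and \ref{ss:42}, let $(f,P)$ and $(g,Q)$ be active pairs over $\Lambda$, where $f$ and $g$ are admissible of degree $d$. We assume that $\Per(f,P)\cap\Per(g,Q)$ is infinite, and that one of the following holds:
\begin{enumerate}
\item[(I)] $\Lambda=\bA^1$;
\item[(II)] the coefficients of $f$ and $g$ belong to $L$.
\end{enumerate}
Write $d=qs$, where $q$ is a power of $p$ and $p\nmid s$. Then $s>1$. Let $X_n$ and $Y_n$ be the second coordinates of $f^n(P)$ and $g^n(Q)$. Fix a finite cover $\Lambda'\to\Lambda$ over which both maps can be normalized, taking $\Lambda'=\Lambda$ in case (II). Normalization changes the sequences by functions from a finite set, so it affects neither activity nor the Green functions.

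\subsection{The relation at infinity}\label{ss:41}

\begin{prop}\label{prop:dich}
At least one of the following holds.
\begin{enumerate}
\item[(i)] At every point of $\Lambda'$ over $\Per(f,P)\cap\Per(g,Q)$, all coefficients and coordinates of the two normalized pairs take values in $\Fb$.
\item[(ii)] There are integers $e,e'\ge1$ and $\delta>0$ such that $r_n:=Y_n^{e'}/X_n^{e}$ satisfies $\ord_o(r_n-1)\ge\delta d^n$ for all $o\in S$ and all large $n$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $K$ as in Section \ref{ss:green}, also for the normalized pairs over $\Lambda'$. If $K=\Fb$, then (i) holds, so assume otherwise. Denote the Green functions by $G_{f,v}$ and $G_{g,v}$, and the associated divisors by $\cD_f$ and $\cD_g$.

\emph{Step 1: a criterion for} (i). Suppose that, for every $v$, each of the two Green functions has restricted slopes on some component of its set $\Omega_v$. We show that (i) holds. Pulling back to $\Lambda'$ multiplies slopes by integers, so Proposition \ref{prop:local} applies there. Together with the product formula, it shows that both Jacobians are units at every place.

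Let $c$ be a coefficient of the normalized map $f$. In case (II), we get $|c|_v\le1$ for all $v$, so $c\in\Fb$. In case (I), the set $\Omega_v$ is connected, so the proposition applies to every component of its preimage in $\overline{\Lambda'}$. Thus $|c|_v\le1$ on the boundary of this preimage. Every component of $\{|c|_v>1\}$ reaches a point at infinity, so $|c|_v\le1$ on all of $\{G_{f,v}=0\}$. Hence the value of $c$ at a periodic parameter is integral at every place, as are its conjugates, and it lies in $\Fb$. The marked point is then a periodic point of a map defined over $\Fb$, so it lies in $\Fb^2$. The same applies to $g$.

\emph{Step 2: the Green functions are proportional.} From now on, assume that (i) fails. Choose $e,e'\ge1$ such that $e\cD_f$ and $e'\cD_g$ are integral divisors of the same degree. Theorem \ref{thm:equi} applies to the three metrics given by
$$
eG_{f,v},\qquad e'G_{g,v},\qquad \max(eG_{f,v},e'G_{g,v}).
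$$
The last one is the uniform limit of $d^{-n}\log\max(1,|X_n|^e,|Y_n|^{e'})$, and its divisor is $\max(e\cD_f,e'\cD_g)$. The three curvature measures are therefore $\mu_v$, $\mu_v$ and $\theta\mu_v$, where $\theta>1$ unless $e\cD_f=e'\cD_g$. In particular, $H_v=eG_{f,v}-e'G_{g,v}$ is harmonic on $\Lambda_v^{\an}$. So it is affine on the edges of a skeleton containing $S$ and locally constant elsewhere. It follows that
$$
(\theta-1)\mu_v=\Delta\max(H_v,0)
$$
has finite support. If $\theta>1$, then both Green functions have only finitely many slopes, and Step 1 gives (i). Thus $e\cD_f=e'\cD_g=:\cD$. Now $H_v$ is bounded, hence constant, and it vanishes at the common periodic parameters. Put
$$
G_v:=eG_{f,v}=e'G_{g,v}.
$$

By \eqref{eq:green}, for large $n$ we have $|r_n(o)|_v=1$ for all $v$ and all $o\in S$. So $r_n(o)$ is a root of unity. Also $r_{n+1}(o)=r_n(o)^d$. After multiplying $e$ and $e'$ by a common integer, we may assume that $r_n(o)=1$ for all $o\in S$ and all large $n$.

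\emph{Step 3: orders of vanishing.} Put $\psi_n=r_n-1$. By \eqref{eq:escape}, there is $\delta_0>0$ such that $\ord_o(r_{n+1}-r_n^d)\ge\delta_0d^n$ for large $n$. Moreover,
$$
r_n^d-1=(s\psi_n+\text{higher powers of }\psi_n)^q.
$$
If $q\ord_o\psi_n<\delta_0d^n$ for one large $n$, then $\psi_{n+1}/\psi_n^q$ takes the value $s^q\in\mathbb F_p^*$ at $o$, and the inequality persists for $n+1$. So, at each $o\in S$, either $\ord_o\psi_n\ge\delta_0d^n/q$ for all large $n$, or $q^{-n}\ord_o\psi_n$ is eventually a positive constant.

Suppose that (ii) fails. Then the second alternative occurs at some point. Writing $\cD_o$ for the multiplicity of $o$ in $\cD$, the number
$$
\kappa:=\min_{o\in S}\frac{\ord_o\psi_n}{q^n\cD_o}
$$
is a positive rational number independent of large $n$, and the minimum is attained at a fixed point $o$. Define
$$
h_{n,v}:=q^{-n}\log|\psi_n|_v+\kappa e\,d^{-n}\log|X_n|_v.
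$$
A positive multiple of $h_{n,v}$ equals $\log|\Theta_n|_v$ for a function $\Theta_n\in K(\Lambda)$ that is regular on $S$ and nonzero at $o$. The product formula therefore applies to the numbers $h_{n,v}(o)$. These numbers are independent of large $n$, since $\psi_{n+1}/\psi_n^q$ and $X_{n+1}/X_n^d$ take values in $\mathbb F_p^*$ at $o$.

\emph{Step 4: the maximum principle.} Fix $v$ and a positive $\gamma\in\log|\bC_v^*|$. For large $n$, the set $\{G_v\ge\gamma\}\cup S$ is the affinoid on which $|X_n|^e\ge\exp(d^n\gamma)$. On it, $\Theta_n$ is regular, $|r_n|=1$, and
$$
h_{n,v}=q^{-n}\log|\psi_n|+\kappa G_v.
$$
On its Shilov boundary we have $G_v=\gamma$ and $|\psi_n|\le1$. Hence
\begin{equation}\label{eq:max}
h_{n,v}\le\kappa\gamma\quad\text{on }V_\gamma:=\{G_v>\gamma\}\cup S.
\end{equation}
In particular, $|\psi_n|<1$ on $V_\gamma$, so $|r_n^d-1|=|\psi_n|^q$ there. By Lemma \ref{lem:green}, there is $\delta_1>0$ such that, on $V_\gamma$ and for large $n$,
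$$
|\psi_{n+1}-(r_n^d-1)|\le\exp(-\delta_1d^nG_v)\le\exp\bigl(-q^{n+1}(1+\kappa G_v)\bigr).
$$
The second inequality uses $d>q$. It follows that $\max(h_{n,v},-1)$ on $V_\gamma$ is independent of large $n$. Applying \eqref{eq:max} with arbitrarily small values in place of $\gamma$, we conclude that $h_{n,v}\le0$ on $V_\gamma$ for large $n$.

Thus $h_{n,v}(o)\le0$ for all $v$, and the product formula gives equality for all $v$. By the maximum principle, $h_{n,v}$ vanishes on the component of $V_\gamma$ containing $o$. On this component,
$$
\kappa G_v=-q^{-n}\log|\psi_n|,
$$
so the slopes of $G_v$ belong to $\kappa^{-1}\bZ[1/p]$. Letting $\gamma\to0$, we find that $G_v$ has restricted slopes on the component of $\Omega_v$ containing $o$. Step 1 now gives (i), a contradiction.
\end{proof}

\subsection{An auxiliary polynomial}\label{ss:42}

Let $E=L(\lambda)$ in case (I) and $E=L$ in case (II).

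\begin{prop}\label{prop:aux}
If Proposition \ref{prop:dich}(ii) holds, then there is a nonzero polynomial $H$ in four variables over $E$ such that $H(f^n(P),g^n(Q))=0$ for all large $n$.
\end{prop}

\begin{proof}
Let $(X',X,Y',Y)$ be the coordinates on $\bA^2\times\bA^2$. Put
$$
t=(t_1,t_2,t_3,t_4)=(1/X,\ X'/X,\ 1/Y,\ Y'/Y),\qquad \mathfrak m=(t_1,t_2,t_3,t_4)\subset E[t],
$$
and let $t^{(n)}$ be the value of $t$ at $(f^n(P),g^n(Q))$. After decreasing $\delta$, there is $c>0$ such that $\delta d^n\le\ord_ot_k^{(n)}\le cd^n$ for all $k$, all $o\in S$ and all large $n$.

Fix $j\ge1$. Below, the implied constants do not depend on $n$. The second coordinates of $f^j$ and $g^j$ are $X^{d^j}A(t)$ and $Y^{d^j}B(t)$, with $A,B\in1+\mathfrak m$. Since $p\nmid s$, there is $W\in1+\mathfrak m$ with
$$
W^{s^j}A^e\equiv B^{e'}\pmod{\mathfrak m^{d^j}}.
$$
For large $n$, the function $w_n=r_n^{q^j}W(t^{(n)})$ takes the value $1$ at $o$, and
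$$
\ord_o(w_n^{s^j}-r_{n+j})\ge\delta d^{n+j}-O(1).
$$
Using (ii) and $p\nmid s$, we get $\ord_o(w_n-1)\ge\delta d^{n+j}-O(1)$. The polynomial
$$
\Psi=t_1^{eq^j}W-t_3^{e'q^j}
$$
takes the value $(t_3^{(n)})^{e'q^j}(w_n-1)$ at $t^{(n)}$. Hence every fixed element of the ideal $\mathfrak a=(\Psi)+\mathfrak m^{d^j}$ has order at least $\delta d^{n+j}-O(1)$ at $o$ when evaluated at $t^{(n)}$.

Since $\Psi(0,0,t_3,0)=-t_3^{e'q^j}$, Weierstrass division gives $\dim_EE[t]/\mathfrak a\le e'q^jd^{3j}$. Put
$$
N=\lceil(4e'q^jd^{3j})^{1/4}\rceil.
$$
The polynomials of degree at most $N$ in each of the pairs $(X',X)$ and $(Y',Y)$ form a space of dimension greater than $N^4/4$. So there is a nonzero such polynomial $H$ with $(t_1t_3)^NH\in\mathfrak a$. Clearing denominators, we may assume that its coefficients are regular on $\Lambda$. Then
$$
\ord_oH(f^n(P),g^n(Q))\ge(\delta d^j-2cN)d^n-O(1).
$$
As $q<d$, we have $N/d^j\to0$ as $j\to\infty$. Choose $j$ with $\delta d^j>2cN$. For large $n$, the function $H(f^n(P),g^n(Q))$ is regular on $\Lambda$ and vanishes on $S$, so it is zero.
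\end{proof}

\subsection{Families over the affine line}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose that the intersection is infinite. Both pairs are active by Lemma \ref{lem:active}. If Proposition \ref{prop:dich}(ii) holds, then Proposition \ref{prop:aux} and Lemma \ref{lem:corr}, applied over $\overline{L(\lambda)}$, give (b).

Suppose instead that (i) holds. The coefficients and coordinates of the normalized pairs define a morphism from $\Lambda'$ to an affine space. One of these functions, say $t$, is nonconstant, because the pairs are active. The image curve contains infinitely many $\Fb$-points, so it is defined over $\Fb$. Hence all these functions are algebraic over $\mathbb F_p(t)$, which gives (a).

Conversely, assume (a), and choose a cover of the line on which $t$ and the translations are rational functions. At all but finitely many of the infinitely many points where $t$ takes a value in $\Fb$, both conjugated pairs are defined over $\Fb$. Both marked points are periodic there.

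Finally, assume (b), and let $N$ be a period of the correspondence. The coordinates of $g^{nN}(Q)$ satisfy fixed monic equations whose coefficients are polynomials in $f^{nN}(P)$. These equations can be specialized at all but finitely many $\lambda$. Hence all but finitely many elements of $\Per(f,P)$ belong to $\Per(g,Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $a$, $P$ and $Q$ are defined over $\Fb$, then the intersection contains $\Fb$. Conversely, suppose that it is infinite. Let $(x_i)$ and $(y_i)$ be the sequences of $P$ and $Q$. For $i\ge1$, both $x_i$ and $y_i$ are monic of degree $d^{i-1}$ in $\lambda$, so the pairs are active.

Put $\epsilon_i=y_i-x_i$. The elements $\epsilon_0$ and $\epsilon_1$ are constants, not both zero, and $\epsilon_2=-a\epsilon_0$ if $\epsilon_1=0$. So for some $j\in\{1,2\}$ we have $\epsilon_{j-1}\in L$ and $\epsilon_j\in L^*$. By induction on $i\ge j$, the first term on the right of
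$$
\epsilon_{i+1}=(y_i^s-x_i^s)^q-a\epsilon_{i-1}
$$
has the larger degree, and $\ord_\infty(\epsilon_{i+1}/x_{i+1})=q\ord_\infty(\epsilon_i/x_i)$. Thus $\ord_\infty(y_n/x_n-1)=O(q^n)$. In Proposition \ref{prop:dich}(ii) we would have $e=e'$, so that alternative is excluded.

Hence (i) holds. The normalization subtracts a fixed point $(\mu,\mu)$, where $\mu^d+\lambda=(1+a)\mu$. The new polynomial $(y+\mu)^d-\mu^d$ has the coefficient $s\mu^q$ at $y^{d-q}$. At a common periodic parameter, it follows that $a$, $\mu$ and the coordinates of $P-(\mu,\mu)$ and $Q-(\mu,\mu)$ lie in $\Fb$. This proves the theorem.
\end{proof}

\section{The dynamical Manin--Mumford problem}\label{Sec5}

Put $\Delta_C=\{(z,z):z\in C\}$. Condition (b) of Theorem \ref{thm:C} is equivalent to the following one:
\begin{enumerate}
\item[(b$'$)] $\Delta_C$ lies on a correspondence that is periodic under $f\times f^{-1}$.
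\end{enumerate}
Indeed, given (b), take the image of $(\pi,\pi\sigma)$. Given (b$'$), the correspondence is unique by Lemma \ref{lem:corr}, so it is preserved by the exchange $\sigma$ of the two factors. This involution fixes $\Delta_C$ pointwise and conjugates $f\times f^{-1}$ to its inverse. We take $\pi$ to be the first projection.

\subsection{Forward direction of Theorem \ref{thm:C}}

Suppose that $C$ contains infinitely many periodic points. Let $\Lambda$ be its normalization and $P:\Lambda\to\bA^2$ the natural map. Let $(g,Q)$ be a linear conjugate of $(f^{-1},P)$ with $g$ a H\'enon map. Both pairs are active by Lemma \ref{lem:curve}, and we are in case (II) of Section \ref{Sec4}.

If Proposition \ref{prop:dich}(i) holds, then $f$ is defined over $\Fb$ after a translation. The translated curve has infinitely many $\Fb$-points, so (a) holds. Otherwise, Proposition \ref{prop:aux} gives a nonzero polynomial over $L$ that vanishes on $(f\times f^{-1})^n(\Delta_C)$ for all large $n$. Then (b$'$) follows from Lemma \ref{lem:corr}. \qed

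\subsection{Converse direction of Theorem \ref{thm:C}}

Case (a) is clear, so assume (b$'$). Admissibility is not needed here. Replacing $f$ by an iterate, we may assume that the correspondence is invariant.

We first show that $C\cap f^{-n}(C)$ consists of periodic points for large $n$. For any non-archimedean absolute value on a field of definition, put
$$
G^\pm(z)=\limsup_{n\to\infty}d^{-n}\log^+\|f^{\pm n}(z)\|.
$$
The correspondence is finite over both factors, so there is a constant $c$, independent of the absolute value, such that $G^\pm\le cG^\mp$ on $C$. If $z$ and $f^n(z)$ lie on $C$, then
$$
d^nG^+(z)=G^+(f^n(z))\le cd^{-n}G^-(z)\le c^2d^{-n}G^+(z).
$$
For $d^n>c$ we obtain $G^+(z)=G^-(z)=0$. By \eqref{eq:escape}, applied in both directions, the sequence $(x_i)_{i\in\bZ}$ of $z$ is bounded. Let $R\ge1$ bound the coefficients of $f$. If $M=\sup_i|x_i|$ exceeded $R$, then \eqref{eq:rec} would give $M^2\le RM$. So $M\le R$.

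Apply this to the prime divisors on a normal projective model of a finitely generated extension of $\mathbb F_p$ over which $f$, $z$ and the correspondence are defined. All the $x_i$ then lie in one Riemann--Roch space over a finite field. Hence $z$ is periodic.

It remains to show that $\mathcal P=\bigcup_{d^n>c}(C\cap f^{-n}(C))$ is infinite. Suppose that it is finite, and let $f^N$ fix it pointwise. By Lemma \ref{lem:curve}, applied to an equation of $C$, the sum of the intersection multiplicities of $C$ and $f^{-nN}(C)$ tends to infinity. So for each large $n$ there are formal branches $B_n$ and $B_n'$ of $C$, at a common point of $\mathcal P$, such that
$$
(B_n\cdot f^{-nN}B_n')\to\infty.
$$
There are only finitely many such pairs of branches, say $r$. Among any $r+1$ consecutive indices, two indices $n<n'$ give the same pair $(B,B')$.

For plane branches at a point, the quantity $\iota(B_1,B_2)=(B_1\cdot B_2)/(\operatorname{mult}B_1\operatorname{mult}B_2)$ satisfies
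$$
\iota(B_1,B_3)\ge\min(\iota(B_1,B_2),\iota(B_2,B_3))
$$
in every characteristic \cite{GP15}. Since $f$ preserves multiplicities, we conclude that $(B'\cdot f^{(n-n')N}B')$ takes arbitrarily large values with $0<n'-n\le r$. There are only finitely many such numbers, and each is finite because $C$ is not periodic. This contradiction completes the proof. \qed

\subsection{Two examples}

Let $t\in L\setminus\Fb$, and let $s\ge2$ be prime to $p$.

\begin{ex}\label{ex:cover}
Put $\wp(y)=y^p-y$ and $T(y)=y^s+ty$. Let $f$ be the admissible H\'enon map with
$$
F_0=T,\qquad F_1=\wp\circ T\circ\wp,\qquad a_0=a_1=1,
$$
and let $C$ be the curve $y=\wp(x)$. The maps
$$
g(x,y)=(y,\,T(\wp(y))-x),\qquad \pi(x,y)=(x,\wp(y)),\qquad\sigma(x,y)=(y,x)
$$
satisfy $\pi g^2=f\pi$ and $\sigma g\sigma=g^{-1}$, and $C$ is the image of the diagonal under $\pi$. So $C$ contains infinitely many periodic points. The derivative of $f$ at the fixed point $(0,0)$ has trace $t^2-2$, so $f$ is not conjugate to a map over $\Fb$.

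Suppose that an automorphism $\tau$ of $\bA^2$ fixes $C$ pointwise and satisfies $\tau f^N=f^{-N}\tau$. Then $\tau\pi=\pi\sigma$ on the image of the diagonal under $g^{2nN}$ for every $n$, hence everywhere. The first coordinate gives $y\in L[x,\wp(y)]$, which is false. Thus the cover in Theorem \ref{thm:C}(b) is necessary.
\end{ex}

The second example adapts Moret-Bailly's construction of non-constant quotients of a constant abelian surface \cite{MB81}.

\begin{ex}\label{ex:MB}
Put $e=ps$. Let $g$ be the H\'enon map over $\mathbb F_p$ given by two steps of the recurrence $x_{i+1}=x_{i-1}+x_i^e$. Define
$$
\tau_1(x,y)=(x,y+x^s),\qquad\tau_2(x,y)=(t^px+y^p,y),\qquad\tau_3(x,y)=(x,y-tx^s),
$$
and $f=\tau_2^{-1}\tau_3\tau_2\tau_1$. Then $f$ is conjugate to a H\'enon map with factors of degrees $s,p,s,p$. The finite bijective morphism $\phi(x,y)=(y^p,x-ty)$ satisfies $\phi g=f\phi$. Hence $\phi(C_0)$ contains infinitely many periodic points of $f$ for every curve $C_0$ over $\Fb$.

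If $hfh^{-1}$ were defined over $\Fb$ for an automorphism $h$, then $h\phi$ would map $\Fb^2$ into itself, so it would be defined over $\Fb$. But the kernel of its derivative is spanned by $(t,1)$. Thus (a) fails.

Choose $\omega\in\Fb$ with $\omega^{e-1}=-1$, and let $C_0$ be the line $\omega x=y+1$. The sequence $y_i=\omega x_{-1-i}$ satisfies the same recurrence as $x_i$. On $C_0$, the differences $\epsilon_i=y_i-x_i$ satisfy
$$
\deg\epsilon_{-1}\le1,\qquad \epsilon_0=1,\qquad \epsilon_{i+1}=\epsilon_{i-1}+(y_i^s-x_i^s)^p.
$$
So $\deg\epsilon_i=e^i-p^i$ for $i\ge0$. Note that $\epsilon_{2n}$ is the value of a fixed linear form at $(g^n(z),g^{-n}(z))$.

If (b$'$) held for $f$ and $\phi(C_0)$, then pulling back by $\phi\times\phi$ would give (b$'$) for $g$ and $C_0$. For all $n$ divisible by a period, $\epsilon_{2n}$ would satisfy a fixed monic equation whose coefficients are polynomials in $g^n(z)$. By Lemma \ref{lem:curve} and the Newton polygon, $e^{-2n}\deg\epsilon_{2n}=1-s^{-2n}$ would take only finitely many values. Thus (b) fails as well, although the degree of $f$ is not a power of $p$.
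\end{ex}

\begin{rmk}
We do not obtain a classification for maps that are not admissible. When $d$ is a power of $p$, the inequality $q<d$ used in Propositions \ref{prop:dich} and \ref{prop:aux} fails, and restricted slopes give no information. We also do not treat two families of different degrees.
\end{rmk}

\begin{thebibliography}{Gub08}

\bibitem[Bak09]{Bak09} M. Baker, \emph{A finiteness theorem for canonical heights attached to rational maps over function fields}, J. Reine Angew. Math. 626 (2009), 205--233.

\bibitem[BD11]{BD11} M. Baker and L. DeMarco, \emph{Preperiodic points and unlikely intersections}, Duke Math. J. 159 (2011), 1--29.

\bibitem[DF17]{DF17} R. Dujardin and C. Favre, \emph{The dynamical Manin--Mumford problem for plane polynomial automorphisms}, J. Eur. Math. Soc. 19 (2017), 3421--3465.

\bibitem[FM89]{FM89} S. Friedland and J. Milnor, \emph{Dynamical properties of plane polynomial automorphisms}, Ergodic Theory Dynam. Systems 9 (1989), 67--99.

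\bibitem[GP15]{GP15} E. R. Garc\'ia Barroso and A. P\l oski, \emph{An approach to plane algebroid branches}, Rev. Mat. Complut. 28 (2015), 227--252.

\bibitem[GZ26]{GZ26} T. Gauthier and Y. Zhang, \emph{The dynamical Manin--Mumford conjecture for automorphisms of H\'enon type}, arXiv:2611.28843.

\bibitem[Ghi]{Ghi} D. Ghioca, \emph{Simultaneously preperiodic points for a family of polynomials in positive characteristic}, Canad. J. Math.

\bibitem[Gub08]{Gub08} W. Gubler, \emph{Equidistribution over function fields}, Manuscripta Math. 127 (2008), 485--510.

\bibitem[HK18]{HK18} L.-C. Hsia and S. Kawaguchi, \emph{Heights and periodic points for one-parameter families of H\'enon maps}, arXiv:1810.03841.

\bibitem[Ing14]{Ing14} P. Ingram, \emph{Canonical heights for H\'enon maps}, Proc. Lond. Math. Soc. 108 (2014), 780--808.

\bibitem[LN25]{LN25} J. Lee and G. Nam, \emph{On simultaneously preperiodic points for one-parameter families of polynomials in characteristic $p$}, arXiv preprint, 2025.

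\bibitem[LN26]{LN26} J. Lee and G. Nam, \emph{Simultaneously preperiodic points and colliding orbits for families of polynomials in characteristic $p$}, arXiv:2610.17650.

\bibitem[MB81]{MB81} L. Moret-Bailly, \emph{Familles de courbes et de vari\'et\'es ab\'eliennes sur $\mathbb P^1$}, Ast\'erisque 86 (1981), 109--140.

\bibitem[Thu05]{Thu05} A. Thuillier, \emph{Th\'eorie du potentiel sur les courbes en g\'eom\'etrie analytique non archim\'edienne}, Ph.D. thesis, Universit\'e de Rennes 1, 2005.

\bibitem[Xie24]{Xie24} J. Xie, \emph{Algebraicity criteria, invariant subvarieties and transcendence problems from arithmetic dynamics}, Peking Math. J. 7 (2024).

\bibitem[Zha24]{Zha24} Y. Zhang, \emph{Arithmetic properties of families of plane polynomial automorphisms}, arXiv:2407.15952.

\end{thebibliography}

\end{document}
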